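\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{placeins}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\voa}{vertex operator algebra}
\newcommand{\gdh}{generalised deep hole}
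\newcommand{\strathol}{strongly rational, holomorphic}
\setlist[enumerate]{label=(\alph*)}
\renewcommand{\arraystretch}{1.15}

\begin{document}

\title[A Short Classification of Generalised Deep Holes]{A Short Classification of the\\Generalised Deep Holes of the\\Leech Lattice Vertex Operator Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller and Scheithauer showed that the Leech lattice \voa{} has $70$ conjugacy classes of \gdh{}s of positive rank and that their hole diagrams tell them apart. We replace the computer searches in their proof by two short arguments. If the underlying isometry of the Leech lattice has order at most $3$, the affine Dynkin diagram of the orbifold unfolds to an ordinary deep hole. If it has larger order, a determinant formula fixes the weight lattice of the orbifold, and this lattice fixes the automorphism.
\end{abstract}

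\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Niemeier found that there are $24$ positive-definite, even, unimodular lattices of rank $24$ \cite{Nie73}. One of them is the Leech lattice $\Lambda$. The other $23$ are visible inside $\Lambda$ as its deep holes, and the lattice points nearest to a deep hole form the affine Dynkin diagram of the corresponding lattice \cite{CPS82,Bor85}.

The \strathol{} \voa{}s $V$ of central charge $24$ with $V_1\neq\{0\}$, whose weight-$1$ Lie algebras were listed by Schellekens \cite{Sch93}, admit a similar description. M\"oller and Scheithauer showed that they are the orbifolds of the Leech lattice \voa{} $V_\Lambda$ by certain automorphisms $g$, the \emph{\gdh{}s} \cite{MS23}. Such a $g$ projects to an isometry $\nu$ of $\Lambda$, and the weights on the weight-$1$ space of the $g$-twisted module form a Dynkin diagram $\Phi(g)$. The cycle shape of $\nu$ and $\Phi(g)$ make up the \emph{generalised hole diagram} of $g$. The purpose of this paper is to give a simpler proof of the main result of \cite{MS24} (see Theorem~\ref{thm:main}).

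\begin{thm*}[Classification of Generalised Deep Holes]
The \gdh{}s $g\in\Aut(V_\Lambda)$ with $\rk((V_\Lambda^g)_1)>0$ form exactly $70$ conjugacy classes. Two of them are conjugate if and only if they have the same generalised hole diagram.
\end{thm*}

The proof in \cite{MS24} searches by computer for each candidate diagram and its possible centres, of which there can be several million. One can also deduce the theorem from the uniqueness of the $70$ \voa{}s. This was first obtained case by case, and later from orbifolds of Niemeier lattices \cite{HM22} and from H\"ohn's coset construction \cite{Hoe17,Lam20,BLS23}. The latter requires the module categories and automorphism groups of ten orbifold \voa{}s.

The work closest to ours is that of Lam and Miyamoto \cite{LM23}. They discovered that a \gdh{} becomes an ordinary deep hole after rescaling, and they explained in this way H\"ohn's observation \cite{Hoe17} that Schellekens' Lie algebras arise by folding the hole diagrams along glue words. Their proof passes through the module categories just mentioned, the overlattices of the coinvariant lattices and a case analysis of Coxeter numbers. We use their rescaling but none of these three steps.

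\medskip

We sketch the argument. Write $g=\hat\nu\sigma_h$ with $h$ in the fixed space of $\nu$, and let $V$ be the orbifold. Each node of the affine Dynkin diagram of $V_1$ has a degree $d$, which is the twisted sector containing it. The diagram $\Phi(g)$ only records the nodes of degree $1$. We use all of them.

Suppose that $\nu$ has order at most $3$. We show that a node of degree $d$ is, after rescaling, the sum of a $\nu$-orbit of $d$ orthogonal vectors of norm $2$ pointing from the rescaled centre to points of $\Lambda$ (Lemma~\ref{lem:unfold}). It follows at once that this centre is a deep hole and that $\nu$ is a glue word. The known glue codes leave $55$ possibilities. These include the cases that are most expensive in \cite{MS24}.

If $\nu$ has order at least $4$, there are $14$ candidates for $V_1$. We show that the lattice of weights of $V$ has an even dual and a known determinant, and that it determines $h$ up to an isometry of the fixed-point lattice $\Lambda^\nu$ (Proposition~\ref{prop:weights}). For each candidate there is only one such lattice. In H\"ohn's approach its dual is the orbit lattice, and its determinant is known there \cite{Hoe17,Lam20,LM23}. We obtain what we need by an index computation.

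We take over the three inputs of \cite{MS24}: the correspondence in \cite{MS23}, the list of candidates in \cite{ELMS21} and the $70$ examples in \cite{MS23}. Beyond classical facts on the Leech lattice, we also quote eight rows of H\"ohn and Mason's table of fixed-point sublattices of $\Lambda$ \cite{HM16}, which they obtained by computer. Given these results, every step can be checked by hand, and no result of \cite{MS24} or \cite{LM23} is assumed.

\subsection*{Outline}
Section~\ref{sec:leech} collects facts on the Leech lattice and its \voa{}, and Section~\ref{sec:gdh} states the results on \gdh{}s that we quote. In Section~\ref{sec:diag} we study the nodes and the weight lattice of the orbifold. The classification is carried out in Section~\ref{sec:class}.

\section{The Leech Lattice and Its Vertex Operator Algebra}\label{sec:leech}

In this section we fix notation and recall what we need about fixed-point lattices, deep holes and orbifolds. The norm of a vector $x$ is $|x|^2=\langle x,x\rangle$, and $L^*$ is the dual of a lattice $L$.

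\subsection{Fixed-Point Lattices}\label{sec:fixed}

Let $\nu\in\O(\Lambda)\cong\Co_0$ have order $m$. We write $\h=\Lambda^\nu\otimes_\Z\R$ for its fixed space, $\pi=\pi_\nu$ for the orthogonal projection onto $\h$ and $\Lambda_\nu=\Lambda\cap\h^\perp$. Since $\Lambda$ is unimodular, it projects onto
\begin{equation*}
M\coloneqq\pi(\Lambda)=(\Lambda^\nu)^*
\end{equation*}
in $\h$ and onto $\Lambda_\nu^*$ in $\h^\perp$. For $x\in\Lambda$ the number
\begin{equation}\label{eq:norm}
m|\pi(x)|^2=\sum_{j=0}^{m-1}\langle x,\nu^jx\rangle
\end{equation}
is an integer. It is even for odd $m$ and congruent to $\langle x,\nu^{m/2}x\rangle$ modulo $2$ for even $m$.

Each of the eleven cycle shapes $\prod_tt^{b_t}$ in the list
\begin{equation}\label{eq:shapes}
\begin{gathered}
1^{24},\quad1^82^8,\quad1^63^6,\quad2^{12},\\
1^42^24^4,\quad1^45^4,\quad1^22^23^26^2,\quad1^37^3,\quad1^22^14^18^2,\quad2^36^3,\quad2^210^2
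\end{gathered}
\end{equation}
belongs to a single conjugacy class, and $\det(\Lambda^\nu)=\prod_tt^{b_t}$ \cite{HL90,HM16}. In the first row the lattices are classical \cite{CS99,ATLAS}.
\begin{itemize}
\item For $1^82^8$, $\Lambda^\nu$ is the Barnes--Wall lattice, so $\Lambda^\nu\cong\sqrt2M$, and $\Lambda_\nu\cong\sqrt2E_8$.
\item For $1^63^6$, both $\Lambda^\nu$ and $\Lambda_\nu$ are Coxeter--Todd lattices. They have $756$ vectors of norm $4$, and $\Lambda^\nu\cong\sqrt3M$.
\item For $2^{12}$, both are isometric to $\sqrt2E$ with $E=D_{12}^+$ unimodular, so $\Lambda^\nu=2M$. The centraliser of $\nu$ acts on $\Lambda^\nu$ with kernel $\langle\nu\rangle$ as the subgroup $2^{11}{:}M_{12}$ of $\O(E)=2^{11}{:}S_{12}$.
\end{itemize}
Here $E$ consists of the vectors in $\Z^{12}\cup(\Z+\frac12)^{12}$ with even coordinate sum, and we denote the standard basis by $e_1,\ldots,e_{12}$. The integral vectors of $E$ have even norm and the others have odd norm. Since $2E$ contains $2D_{12}$ and $(1,\ldots,1)$, the following holds.
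\begin{equation}\label{eq:root}
\parbox{0.85\textwidth}{If the entries of $y\in\Z^{12}$ in positions $i\neq j$ have one parity and all other entries have the other, then $y\equiv e_i+e_j$ or $y\equiv e_i-e_j$ modulo $2E$.}
\end{equation}

\begin{lem}\label{lem:coset}
Let $\nu$ have cycle shape $1^82^8$ or $1^63^6$. Then every coset in $\Lambda_\nu^*/\Lambda_\nu$ whose norm is $2-2/m$ modulo $2$ contains a vector of norm $2-2/m$.
\end{lem}
\begin{proof}
The lattice $\Lambda_\nu^*$ has $240$ or $756$ vectors of this norm, respectively. Two of them in the same coset have inner product at most $-2/m$, so a coset contains at most $m$ of them. Hence they occupy at least $120$ or $252$ cosets. There are no others, because $E_8/2E_8$ has $120$ classes of norm $2$ modulo $4$ and a non-degenerate quadratic form on $\mathbb{F}_3^6$ takes a given non-zero value $234$ or $252$ times.
\end{proof}

We quote the following entries of Table~1 in \cite{HM16}.

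\begin{prop}[\cite{HM16}]\label{prop:hm}
For the following cycle shapes every isometry of $\Lambda^\nu$ extends to $\Lambda$, and the pointwise stabiliser $G$ of $\Lambda^\nu$ in $\O(\Lambda)$ is as indicated.
\[
\begin{array}{l|cccccccc}
\nu&1^82^8&1^63^6&1^42^24^4&1^45^4&1^22^23^26^2&1^37^3&1^22^14^18^2&2^36^3\\\hline
\text{No.}&2&4&9&20&18&52&55&63\\
G&\Z_2&\Z_3&\Z_4&\mathrm{Dih}_{10}&\mathrm{Dih}_{12}&7{:}3&\mathrm{SD}_{16}&\Z_6
\end{array}
\]
\end{prop}

We call an isometry of $\Lambda^\nu$ \emph{admissible} if it is the restriction of some $\tau\in\O(\Lambda)$ with $\tau\nu\tau^{-1}=\nu^{\pm1}$.

\begin{lem}\label{lem:adm}
For the cycle shapes in Proposition~\ref{prop:hm} other than $1^45^4$, all isometries of $\Lambda^\nu$ are admissible. For $1^45^4$, the admissible ones form a subgroup of index at most $2$ that contains no involution with a $2$-dimensional $(-1)$-eigenspace.
\end{lem}
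\begin{proof}
An extension $\tau$ of an isometry of $\Lambda^\nu$ normalises $G$. As $\langle\nu\rangle$ is the only cyclic subgroup of order $m$ in $G$, we have $\tau\nu\tau^{-1}=\nu^a$ for a unit $a$ modulo $m$. For $m=2,3,4,6$ this means $a=\pm1$. For $m=7,8$ we reach $a=\pm1$ by multiplying $\tau$ by an element of $G$, since $G$ conjugates $\nu$ to $\nu^2$ and $\nu^3$, respectively.

For $m=5$ the condition $a=\pm1$ defines a subgroup of index at most $2$. Suppose that it contains an involution $\theta$ as in the statement. Since $G$ inverts $\nu$, there is an extension $\tau$ of $\theta$ commuting with $\nu$. Then $\tau^2\in C_G(\nu)=\langle\nu\rangle$, so $\tau^5$ is an involution extending $\theta$. Its $(-1)$-eigenspace is a rational representation of $\langle\nu\rangle$ with a $2$-dimensional fixed space, and so has dimension $2$ modulo $4$. But for an involution in $\Co_0$ this dimension is $8$, $12$, $16$ or $24$.
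\end{proof}

\subsection{Deep Holes}

The nodes of a connected affine Dynkin diagram are the simple roots and the lowest root of an irreducible root system. They satisfy a unique linear relation with positive, coprime coefficients, the \emph{labels}. The sum of the labels is the Coxeter number. We call an automorphism of the diagram \emph{special} if it is induced by an element of the Weyl group. For a simply-laced root lattice $R$ the special automorphisms form a group canonically isomorphic to $R^*/R$.

\begin{lem}\label{lem:special}
Consider an automorphism of order $2$ or $3$ of a diagram $\tilde A_l$, $\tilde D_l$ or $\tilde E_l$. If it fixes no node of label $1$ and maps no node to a neighbour, then it is special.
\end{lem}
\begin{proof}
The non-special automorphisms of these orders are the reflections of $\tilde A_l$ for $l\geq2$, the involutions of $\tilde E_6$, the automorphisms of $\tilde D_l$ that move some but not all of the four end nodes, and for odd $l$ the involutions that reverse $\tilde D_l$. Each of them fixes a node of label $1$ or flips an edge.
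\end{proof}

The covering radius of $\Lambda$ is $\sqrt2$, and a \emph{deep hole} is a point $H$ at this distance from $\Lambda$. For any point $H$ we set $D(H)=\{x-H\,|\,x\in\Lambda,\ |x-H|^2=2\}$.

\begin{thm}[\cite{CPS82,Bor85,CS99}]\label{thm:holes}
Let $H$ be a deep hole of $\Lambda$.
\begin{enumerate}
\item $D(H)$ is the affine Dynkin diagram of the root lattice $R$ of one of the $23$ Niemeier lattices $N$ with roots. All its components have the same Coxeter number, and $N$ determines $H$ up to $\Lambda\rtimes\O(\Lambda)$.
\item The elements of $\Lambda\rtimes\O(\Lambda)$ that fix $H$ and act on each component of $D(H)$ by a special automorphism form the glue code $N/R$. The stabiliser of $H$ acts on this subgroup by conjugation as $\O(N)$ does.
\end{enumerate}
\end{thm}

Part (b) expresses that, under $\Lambda\oplus I\!I_{1,1}\cong N\oplus I\!I_{1,1}$, the stabiliser of $H$ is the stabiliser in $N\rtimes\O(N)$ of an alcove of the affine Weyl group.

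\subsection{Automorphisms and Orbifolds}

We refer to \cite{EMS20,MS23} for the following. Every automorphism of $V_\Lambda$ of finite order is conjugate to
\begin{equation*}
g=\hat\nu\sigma_h,\qquad\sigma_h=\e^{2\pi\i h_0},\quad h\in\Lambda^\nu\otimes_\Z\Q,
\end{equation*}
where $\hat\nu$ is a standard lift of some $\nu\in\O(\Lambda)$, i.e.\ a lift fixing $\e^x$ for all $x\in\Lambda^\nu$. Changing the standard lift or adding a vector of $M$ to $h$ conjugates $g$ by an inner automorphism, which acts trivially on $\h$. So the conjugacy class $[\nu,h]$ of $g$ depends only on $\nu$ and $h+M$. Moreover $[\nu,h]=[\tau\nu\tau^{-1},\tau h]$ for $\tau\in\O(\Lambda)$. The power $\hat\nu^m$ multiplies $\e^x$ by $(-1)^{m|\pi(x)|^2}$.

The irreducible $g$-twisted module $V_\Lambda(g)$ is obtained from ground states with momenta $\lambda\in-h+M$ by applying oscillators with weights in $(1/m)\Z_{>0}$. All states of momentum $\lambda$ have $\h$-weight $\lambda$. The ground states have conformal weight
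\begin{equation}\label{eq:weight}
\rho_\nu+\frac{|\lambda|^2}{2},\qquad\text{where}\quad\rho_\nu=\frac1{24}\sum_tb_t\Big(t-\frac1t\Big).
\end{equation}

Let $g$ have order $n$ and type $0$, and let $V_\Lambda^g$ satisfy the positivity condition. Then $V_\Lambda^g$ has $n^2$ irreducible modules $W^{(i,j)}$, $i,j\in\Z_n$. They are simple currents, and the conformal weights of $W^{(i,j)}$ lie in $ij/n+\Z$. We have $V_\Lambda(g^i)=\bigoplus_jW^{(i,j)}$, and $g$ acts on $W^{(0,j)}$ as $\e^{2\pi\i j/n}$. The orbifold
\begin{equation*}
V=V_\Lambda^{\orb(g)}=\bigoplus_{i\in\Z_n}W^{(i,0)}
\end{equation*}
is a \strathol{} \voa{}. The \emph{inverse-orbifold automorphism} $\zeta$ acts on $W^{(i,0)}$ as $\e^{2\pi\i i/n}$, and its twisted modules are $V(\zeta^j)=\bigoplus_iW^{(i,j)}$.

\section{Generalised Deep Holes}\label{sec:gdh}

In this section we state the results of \cite{MS23,ELMS21} on which the classification rests.

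An automorphism $g$ of order $n>1$ as above is a \emph{\gdh{}} if $\rk(V_1)=\rk((V_\Lambda^g)_1)$ and $\dim(V_1)$ attains the upper bound
\begin{equation*}
24+\sum_{d\mid n}c_n(d)\dim((V_\Lambda^{g^d})_1)
\end{equation*}
of the dimension formula, where $\sum_{d\mid n}c_n(d)(t,d)=n/t$ for all $t\mid n$. The identity also counts as a \gdh{}. Throughout we only consider those of positive rank, i.e.\ with $\h\neq\{0\}$.

\begin{thm}[\cite{MS23,ELMS21}]\label{thm:input}\leavevmode
\begin{enumerate}
\item The map $g\mapsto V_\Lambda^{\orb(g)}$ is a bijection from the \gdh{}s, up to conjugacy of the cyclic groups they generate, to the isomorphism classes of \strathol{} \voa{}s $V$ of central charge $24$ with $V_1\neq\{0\}$.
\item Let $g\neq\id$ be a \gdh{}. Then $V_1=\g_1\oplus\ldots\oplus\g_r$ is semisimple with Cartan subalgebra $\h\otimes_\R\mathbb{C}$. Let $k_i$, $h_i^\vee$, $l_i$ and $\rho_i$ be the level, dual Coxeter number, lacing number and Weyl vector of $\g_i$. Then $h_i^\vee/k_i$ is independent of $i$, $n=\lcm(\{l_ih_i^\vee\})$ and, for a suitable choice of simple roots, $\zeta=\sigma_u$ with $u=\sum_i\rho_i/h_i^\vee$.
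\item There are $70$ \gdh{}s whose Lie algebras $V_1$ are pairwise non-isomorphic.
\end{enumerate}
\end{thm}

We identify $\h$ with its dual using the form of $\Lambda$. Then the long roots of $\g_i$ have norm $2/k_i$, and the vector $u$ is given by $\langle u,\alpha\rangle=k_i|\alpha|^2/(2h_i^\vee)$ for the simple roots $\alpha$ of $\g_i$. We write $X_{l,k}$ for an ideal of type $X_l$ and level $k$ and set
\begin{equation*}
\ell\coloneqq\lcm(\{l_ik_i\}),\qquad\text{so that}\quad h_i^\vee/k_i=n/\ell.
\end{equation*}

Lemma~6.1 and Proposition~6.2 in \cite{ELMS21} restrict the pair $(\nu,V_1)$ to a list of $82$ candidates. We need only the following part of this information.

\begin{prop}[\cite{ELMS21}]\label{prop:list}
Let $g\neq\id$ be a \gdh{}. Then $\ell=1/(1-\rho_\nu)$, and one of the following holds.
\begin{enumerate}
\item $\nu$ has cycle shape $1^{24}$, $1^82^8$, $1^63^6$ or $2^{12}$, so that $\ell=1$, $2$, $3$ or $4$, and in the last case no $k_i$ equals $1$.
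\item $(\nu,V_1)$ is one of the $14$ pairs in Table~\ref{table:large}.
\item $(\nu,V_1)$ is one of the following $11$ pairs.
\[
\begin{array}{ll@{\qquad}ll}
3^8:&A_{2,9}^4,\ A_{1,3}^4D_{4,9},\ G_{2,3}^4&6^4:&D_{4,36}\\
4^6:&A_{3,16}^2,\ A_{3,8}C_{3,8}&2^44^4:&A_{1,4}^2A_{3,8}^2,\ A_{1,2}^2C_{3,4}^2\\
2^{12}:&A_{1,1}^4A_{3,2}D_{5,4},\ A_{1,1}^3C_{3,2}^3&1^22^23^26^2:&B_{2,3}^2D_{4,6}
\end{array}
\]
\end{enumerate}
\end{prop}

From now on $g=\hat\nu\sigma_h\neq\id$ is a \gdh{} with orbifold $V$.

\begin{lem}\label{lem:conj}
If $\gamma\in\O(\Lambda^\nu)$ is admissible, then $[\nu,\gamma h]=[\nu,h]$.
\end{lem}
\begin{proof}
An inner automorphism of $V$ lifting the longest element of the Weyl group maps $u$ to $-u$ and so inverts $\zeta$. It therefore preserves $V^\zeta=V_\Lambda^g$ and interchanges the modules $W^{(0,j)}$ and $W^{(0,-j)}$. By the uniqueness of simple-current extensions its restriction to $V_\Lambda^g$ extends to an automorphism of $V_\Lambda$, and this automorphism inverts $g$. Hence $[\nu,h]=[\nu^{-1},-h]$.

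Let $\tau$ extend $\gamma$. If $\tau$ commutes with $\nu$, we conjugate $[\nu,h]$ by $\tau$. If $\tau$ inverts $\nu$, we conjugate $[\nu^{-1},-h]$ by $-\tau$. In both cases the result is $[\nu,\gamma h]$.
\end{proof}

\section{Generalised Hole Diagrams}\label{sec:diag}

In this section we locate the affine Dynkin diagram of $V_1$ in the twisted modules of $V_\Lambda$ and recover $h$ from the weights of $V$.

\subsection{Nodes and Degrees}

Let $\Pi(g)$ be the set of $\h$-weights of $V_\Lambda(g)_1=(W^{(1,0)})_1$. Its Dynkin diagram is $\Phi(g)$, and one sets $\Phi(\id)=\emptyset$.

The \emph{nodes} of $V_1$ are the simple roots together with the lowest root of each $\g_i$. They span $\h$. We write $a_\alpha$ for the label of a node $\alpha$, and recall that nodes of label $1$ are long. The \emph{degree} of $\alpha$ is
\begin{equation*}
d_\alpha\coloneqq\ell|\alpha|^2/2.
\end{equation*}
It is a positive integer, equal to $\ell/k_i$ if $\alpha$ is long and to $\ell/(l_ik_i)$ if $\alpha$ is short.

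\begin{lem}\label{lem:degree}
The root space of a node $\alpha$ lies in $V_\Lambda(g^{d_\alpha})$, and the nodes of each $\g_i$ satisfy $\sum_\alpha a_\alpha d_\alpha=n$. The set $\Pi(g)$ consists of the nodes of degree $1$.
\end{lem}
\begin{proof}
We have $\langle u,\alpha\rangle=d_\alpha/n$ for a simple root and $\langle u,\alpha\rangle=1/h_i^\vee-1=d_\alpha/n-1$ for a lowest root. Since $\zeta=\sigma_u$, the first claim follows. Pairing $\sum_\alpha a_\alpha\alpha=0$ with $u$ gives the second.

Give the affine root $\beta+j\delta$ of $\g_i$ the degree $n(\langle u,\beta\rangle+j)$. The affine simple roots then have the positive degrees $d_\alpha$, so an affine root of degree $1$ is simple. Finally, $\beta\in\Pi(g)$ if and only if some $\beta+j\delta$ has degree $1$.
\end{proof}

For two cycle shapes we need to know where the nodes of degree $2$ lie. Let
\begin{equation*}
T\coloneqq\big\{\pi(x)\,\big|\,x\in\Lambda^{\nu^2},\ |x-\pi(x)|^2=1\big\}.
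\end{equation*}
This set depends only on $\nu$.

\begin{lem}\label{lem:two}
Let $\nu$ have cycle shape $2^{12}$ or $2^210^2$, and let $p=m/2$. If $\alpha$ is a node of degree $2$, then $p(\alpha+2h)\in T$.
\end{lem}
\begin{proof}
The involution $\iota=\nu^p$ has cycle shape $2^{12}$, and $\mu=\nu^2$ has order $p\in\{1,5\}$. We identify $\Lambda_\iota$ with $\sqrt2E$. For $p=5$ we do this so that $\mu$ fixes $e_1$ and $e_2$ and permutes the other $e_j$ in two $5$-cycles, whose sums we call $f_1$ and $f_2$. For $x\in\Lambda$ we write the component of $x$ in $\Lambda_\iota^*$ as $y/\sqrt2$ with $y\in E$.

On $\Lambda^\mu$ the isometry $\nu$ agrees with the involution $\iota$. So for $x\in\Lambda^\mu$ the square $\hat\nu^2$ multiplies $\e^x$ by $(-1)^{\langle x,\iota x\rangle}$, and
\begin{equation*}
\langle x,\iota x\rangle=|x|^2-|y|^2\equiv2y_1\pmod2.
\end{equation*}
Hence $g^2=\hat\mu\sigma_{2h+s}$ with $s=\sqrt2e_1$ and a standard lift $\hat\mu$.

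By Lemma~\ref{lem:degree}, $V_\Lambda(g^2)$ has a state of conformal weight $1$ whose momentum $\lambda=\pi_\mu(x)-2h-s$, $x\in\Lambda$, has component $\alpha$ in $\h$. Since $\rho_\mu=1-1/p$ and $\lambda\neq0$, it is a ground state, and $|\lambda|^2=2/p$ by \eqref{eq:weight}. Also $|\alpha|^2=4/\ell=1/p$. Thus
\begin{equation*}
\pi(x)=\alpha+2h\qquad\text{and}\qquad|\pi_\mu(y)-2e_1|^2=2/p.
\end{equation*}
For $p=1$ this says that $y-2e_1$ is a root of $D_{12}$. For $p=5$ we have $\pi_\mu(y)-2e_1=a_1e_1+a_2e_2+(t_1f_1+t_2f_2)/5$ with coefficients all in $\Z$ or all in $\Z+\frac12$. The equation $a_1^2+a_2^2+(t_1^2+t_2^2)/5=2/5$ forces $a_1=a_2=0$ and $t_1,t_2=\pm1$.

In both cases \eqref{eq:root} shows that $p\pi_\mu(y)$ is congruent modulo $2E$ to a root fixed by $\mu$. So we can add a $\mu$-invariant vector of $\Lambda_\iota=2E/\sqrt2$ to $p\pi_\mu(x)\in\Lambda^\mu$ such that the component in $\Lambda_\iota^*$ gets norm $1$. The other component is $p\pi(x)=p(\alpha+2h)$.
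\end{proof}

\subsection{The Weight Lattice}

Let $K\subseteq\h$ be the set of $\h$-weights of $V$. It is a group because $V$ is simple and self-contragredient, and it lies between the root lattice and the weight lattice of $V_1$. So $K^*$ lies between the coroot lattice $Q^\vee$ and the coweight lattice $P^\vee$, and $K$ is determined by the subgroup
\begin{equation*}
S\coloneqq K^*/Q^\vee\subseteq P^\vee/Q^\vee.
\end{equation*}
The finite group $P^\vee/Q^\vee$ carries the quadratic form $q(y)=|y|^2/2\bmod\Z$. For a simple ideal of level $k$ the determinant of $Q^\vee$ and the values of $q$ on the non-zero classes are as follows.
\begin{equation}\label{eq:data}
\begin{array}{l|ccccccc}
&A_l&B_l&C_l&D_l&E_6&F_4&G_2\\\hline
\det(Q^\vee)/k^l&l+1&4&2^l&4&3&4&3\\
q/k&\frac{j(l+1-j)}{2(l+1)}&\frac12&\frac l4&\frac l8,\frac12,\frac l8&\frac23&-&-
\end{array}
\end{equation}
For $D_l$ we number the classes $1,2,3$, where $1$ and $3$ are the spinor classes.

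\begin{prop}\label{prop:weights}\leavevmode
\begin{enumerate}
\item The form $q$ vanishes on $S$, and $\det(Q^\vee)=|S|^2m^2\det(\Lambda^\nu)$.
\item Let $g'=\hat\nu\sigma_{h'}$ be a second \gdh{}, with weight lattice $K'$. Suppose that an isometry $\gamma$ of $\h$ maps the simple roots for $g$ onto those for $g'$ and $K$ onto $K'$. Then $\gamma\in\O(\Lambda^\nu)$ and $\gamma h\in h'+M$.
\end{enumerate}
\end{prop}
\begin{proof}
We use Li's description of the $\sigma_y$-twisted $V$-module for rational $y\in\h$ \cite{Li96}. Its underlying space is $V$, and a vector of $\h$-weight $\alpha$ and conformal weight $j$ acquires the $\h$-weight $\alpha-y$ and the conformal weight $j-\langle y,\alpha\rangle+|y|^2/2$. If $y\in K^*$, then $\sigma_y=\id$, so this module is isomorphic to $V$ and has integral conformal weights. Hence $q(y)=0$.

Let $K_0$ be the group of $\h$-weights of $V^\zeta=V_\Lambda^g$. Since $\zeta=\sigma_u$ has order $n$,
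\begin{equation*}
K_0=\{\alpha\in K\,|\,\langle u,\alpha\rangle\in\Z\}
\end{equation*}
has index $n$ in $K$. On the other hand, the $\h$-weights of $V_\Lambda$ form the lattice $M$, and $g^m=\hat\nu^m\sigma_{mh}$ acts on the space of weight $\beta$ as a scalar $\chi(\beta)$. Here $\chi$ is a character of $M$ of order $n/m$. Clearly $K_0\subseteq\ker(\chi)$. Conversely, if $\chi(\beta)=1$, then the eigenvalues of $g$ on this weight space are $m$-th roots of unity. The creation operators of the Heisenberg algebra of $V_\Lambda$ act injectively and preserve $\h$-weights, and the eigenvalues of $g$ on them generate all $m$-th roots of unity. So the eigenvalue $1$ occurs. Thus $K_0=\ker(\chi)$ has index $n/m$ in $M$. This gives $\det(K)=\det(M)/m^2$, and (a) follows.

For (b) it suffices to express $M$ and $h+M$ in terms of $K$ and $u$, because $\gamma$ maps $u$ to the corresponding vector for $g'$. The module $W^{(0,1)}$ is the part of $V(\zeta)$ of integral conformal weight. Its $\h$-weights are therefore the vectors $\alpha-u$ with $\alpha\in K$ and $\langle u,\alpha\rangle\in|u|^2/2+\Z$. On these $\chi$ takes the value $\e^{2\pi\i m/n}$, so together with $K_0$ they generate $M$. Finally, any $\alpha\in K$ with $\langle u,\alpha\rangle\in1/n+\Z$ is a weight of $W^{(1,0)}\subseteq V_\Lambda(g)$, so $h+M=-\alpha+M$.
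\end{proof}

We can now discard the superfluous candidates. The norm argument in the first part of the proof is taken from \cite{MS24}.

\begin{lem}\label{lem:spurious}
Case (c) of Proposition~\ref{prop:list} does not occur.
\end{lem}
\begin{proof}
Nodes of degree $1$ have norm $2/\ell$, and their differences lie in $M$. For $3^8$ and $6^4$, where $\ell=9$ and $36$, two such nodes are orthogonal. Their difference $\beta$ has $m|\beta|^2=4m/\ell\notin\Z$, contradicting \eqref{eq:norm}. For $4^6$ and $2^44^4$, where $\ell=16$ and $8$, two such nodes are joined by a single edge, so that $m|\beta|^2=3/2$ or $3$. The first value is not an integer. In the second case \eqref{eq:norm} must be even, because $\nu^2$ has cycle shape $1^82^8$ and all norms in $\Lambda_{\nu^2}^*\cong E_8/\sqrt2$ are integers.

For the other three pairs we use Proposition~\ref{prop:weights}~(a). For $2^{12}$ both candidates have $\det(Q^\vee)=2^{21}$, which gives $|S|^2=2^7$. For $B_{2,3}^2D_{4,6}$ we have $\det(Q^\vee)=2^{10}3^8$ and $|S|=12$, but $P^\vee/Q^\vee$ is a $2$-group.
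\end{proof}

\section{Classification of Generalised Deep Holes}\label{sec:class}

In this section we bound the number of conjugacy classes in cases (a) and (b) of Proposition~\ref{prop:list} and deduce the main result.

\subsection{Order at Most 3}

Suppose that we are in case (a). By Section~\ref{sec:fixed} there is a linear map $\psi\colon\h\to\h$ with
\begin{equation*}
|\psi(x)|^2=\ell|x|^2\qquad\text{and}\qquad\psi(M)=\Lambda^\nu.
\end{equation*}
Passing to duals gives $\psi(\Lambda^\nu)=\ell M$. We fix one such map for each $\nu$, taking $\psi=\id$ for $1^{24}$ and $\psi=2\id$ for $2^{12}$. Following \cite{LM23}, we consider the point
\begin{equation*}
H\coloneqq\psi(h).
\end{equation*}
Every node has degree $1$ or $m$. Since $\ell=\lcm(\{l_ik_i\})$ is $1$ or a prime power, some node $\alpha_1$ has degree $1$. Then $\alpha_1\in-h+M$, and we may assume that $h=-\alpha_1$.

\begin{lem}[Unfolding]\label{lem:unfold}
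For every node $\alpha$ there is a $\nu$-orbit in $D(H)$ that consists of $d_\alpha$ mutually orthogonal vectors and has sum $\psi(\alpha)$.
\end{lem}
\begin{proof}
Let $d=d_\alpha$, so that $|\psi(\alpha)|^2=2d$. It suffices to find $x\in\Lambda$ with
\begin{equation}\label{eq:unfold}
\pi(x)=H+\psi(\alpha)/d\qquad\text{and}\qquad|x-\pi(x)|^2=2-2/d.
\end{equation}
Indeed, $x-H$ then has norm $2$, and its orbit has $d$ elements with sum $\psi(\alpha)$. As $d\leq3$, their mutual inner products are all equal, and they vanish because the sum has norm $2d$.

If $d=1$, then $\alpha+h\in M$ and we take $x=\psi(\alpha+h)$. If $d=2$ and $\nu$ has cycle shape $2^{12}$, then \eqref{eq:unfold} is Lemma~\ref{lem:two}.

There remain the cycle shapes $1^82^8$ and $1^63^6$ with $d=m=\ell$. Here $|\alpha|^2=2$. All norms in $M=\psi^{-1}(\Lambda^\nu)$ lie in $(2/m)\Z$, so $\hat\nu^m=\id$ and $g^m=\sigma_{mh}$. By Lemma~\ref{lem:degree} some momentum in $-mh+\Lambda$ of norm at most $2$ projects to $\alpha$. It must equal $\alpha$, so that
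\begin{equation*}
\beta\coloneqq\alpha+mh=\alpha-m\alpha_1\in\Lambda^\nu.
\end{equation*}
Since $\langle\alpha,\alpha_1\rangle$ is a Cartan integer, $|\beta|^2=2-2m\langle\alpha,\alpha_1\rangle+2m\equiv2\pmod{2m}$. Hence $H+\psi(\alpha)/m=\psi(\beta)/m$ lies in $M$ and has norm $2/m$ modulo $2$. Choose $x\in\Lambda$ projecting to this vector. Then $x-\pi(x)\in\Lambda_\nu^*$ has norm $2-2/m$ modulo $2$, and by Lemma~\ref{lem:coset} we reach \eqref{eq:unfold} by adding a vector of $\Lambda_\nu$ to $x$.
\end{proof}

\begin{prop}\label{prop:glue}
The point $H$ is a deep hole of $\Lambda$, and $\nu$ is a word $c$ in the glue code of the corresponding Niemeier lattice $N$. The non-zero sums of $\nu$-orbits in $D(H)$ are the vectors $\psi(\alpha)$, where $\alpha$ is a node, and $\Phi(g)$ is the subdiagram of $D(H)$ fixed by $c$.
\end{prop}
\begin{proof}
Let $D_i\subseteq D(H)$ be the union of the orbits that Lemma~\ref{lem:unfold} attaches to the nodes of $\g_i$. The relation $\sum_\alpha a_\alpha\psi(\alpha)=0$ is a linear relation on $D_i$ with positive coefficients. So $H=\sum_jt_jx_j$ is a convex combination of points $x_j\in\Lambda$ at distance $\sqrt2$ from $H$. Any other $y\in\Lambda$ satisfies
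\begin{equation*}
|y-H|^2+2=\sum_jt_j|y-x_j|^2\geq4.
\end{equation*}
Hence $H$ is a deep hole. The positive relation also shows that $D_i$ is a union of components of $D(H)$. These are permuted transitively by $\nu$ because the diagram of $\g_i$ is connected.

If $D_i$ is connected, its labels are the $a_\alpha$, and its Coxeter number is $\sum_\alpha a_\alpha d_\alpha=n$. Otherwise $D_i$ consists of $m$ components, all nodes of $\g_i$ have degree $m$, and each component has Coxeter number $\sum_\alpha a_\alpha=n/m$. The ideal containing $\alpha_1$ is of the first kind, and all components of $D(H)$ have the same Coxeter number. So every $D_i$ is connected.

If $\nu$ fixes a vector of label $1$ in $D_i$, then a long node of $\g_i$ has degree $1$. In this case all nodes of $\g_i$ have degree $1$ and $\nu$ is trivial on $D_i$. Otherwise Lemma~\ref{lem:special} applies, since the orbits consist of orthogonal vectors. In both cases $\nu$ is special on $D_i$.

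Any remaining vector of $D(H)$ is orthogonal to all $\psi(\alpha)$ and hence to $\h$. Its orbit has sum zero and is therefore a component $\tilde A_{m-1}$, which $\nu$ rotates. So $\nu$ is special on every component, and it is a glue word by Theorem~\ref{thm:holes}~(b). The last two claims now follow from Lemmas~\ref{lem:unfold} and~\ref{lem:degree}.
\end{proof}

\begin{prop}\label{prop:small}
The conjugacy class of $g$ is determined by $N$ and the $\O(N)$-orbit of $c$. Either $c=0$ and $\Phi(g)$ is the affine Dynkin diagram of $N$, or $(N,c)$ is one of the $32$ pairs in Table~\ref{table:small}.
\end{prop}
\begin{proof}
Let $g$ and $g'$ give equivalent pairs. Then their isometries have the same cycle shape, and we may write $g'=\hat\nu\sigma_{h'}$. By Theorem~\ref{thm:holes} some map $x\mapsto\tau x+t$ in $\Lambda\rtimes\O(\Lambda)$ sends $\psi(h)$ to $\psi(h')$ and commutes with $\nu$. This means that $\tau$ commutes with $\nu$ and $t\in\Lambda^\nu$. Hence $h'\in\gamma h+M$ with $\gamma=\psi^{-1}\tau\psi\in\O(\Lambda^\nu)$. For $1^{24}$ and $2^{12}$ the map $\psi$ is a scalar, so $\gamma$ is admissible. For the other two shapes it is admissible by Lemma~\ref{lem:adm}. Thus $g$ and $g'$ are conjugate by Lemma~\ref{lem:conj}.

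It remains to read off the words of order $2$ and $3$ from the glue codes in Table~16.1 of \cite{CS99}. The dimension of the fixed space of a word is the number of its orbits on the diagram minus the number of components, and for us it is at least $12$. This excludes the words $\pm[333]$ for $A_8^3$, the word $[2^8]$ for $A_3^8$, the words of weight $9$ and $12$ for $A_2^{12}$ and those of weight $16$ and $24$ for $A_1^{24}$. All the others are counted in Table~\ref{table:small}.

Each row of the table is a single orbit. For the binary and ternary Golay codes, the hexacode, the tetracode (which occurs for $E_6^4$ and $A_5^4D_4$) and the $14$ Hamming words for $A_3^8$, this is the familiar transitivity of $M_{24}$, $2.M_{12}$, $3.S_6$, $2.S_4$ and $\mathrm{AGL}_3(2)$ on the words of the given weight. In the other rows it is achieved by $-1$ and the automorphisms of $N$ that permute isomorphic components, which induce the full symmetric group in each case.
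\end{proof}

\begin{table}[ht]
\caption{The glue words of order $2$ and $3$ with a fixed space of dimension at least $12$. The third column counts the words in the orbit. The last two are obtained from Proposition~\ref{prop:glue}.}\label{table:small}
\small
\begin{tabular}{llrll}
$R$&$c$&Words&$V_1$&$\Phi(g)$\\\hline\hline
\multicolumn{5}{c}{Cycle shape $1^82^8$}\\\hline
$D_{16}E_8$&$[10]$&1&$B_{8,1}E_{8,2}$&$A_1\tilde E_8$\\
$D_{12}^2$&$[12]$&2&$B_{6,1}C_{10,1}$&$A_1A_9$\\
$D_{10}E_7^2$&$[211]$&1&$C_{8,1}F_{4,1}^2$&$A_2^2A_7$\\
$D_{10}E_7^2$&$[110]$&2&$B_{5,1}E_{7,2}F_{4,1}$&$A_1A_2\tilde E_7$\\
$A_{15}D_9$&$[80]$&1&$A_{7,1}D_{9,2}$&$\tilde D_9$\\
$D_8^3$&$[330]$&3&$B_{4,1}^2D_{8,2}$&$A_1^2\tilde D_8$\\
$D_8^3$&$[122]$&3&$B_{4,1}C_{6,1}^2$&$A_1A_5^2$\\
$A_{11}D_7E_6$&$[620]$&1&$A_{5,1}C_{5,1}E_{6,2}$&$A_4\tilde E_6$\\
$A_9^2D_6$&$[501]$&2&$A_{4,1}A_{9,2}B_{3,1}$&$A_1\tilde A_9$\\
$D_6^4$&$[0123]$&12&$B_{3,1}^2C_{4,1}D_{6,2}$&$A_1^2A_3\tilde D_6$\\
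$D_6^4$&$[2222]$&1&$C_{4,1}^4$&$A_3^4$\\
$A_7^2D_5^2$&$[4022]$&2&$A_{3,1}A_{7,2}C_{3,1}^2$&$A_2^2\tilde A_7$\\
$A_7^2D_5^2$&$[4400]$&1&$A_{3,1}^2D_{5,2}^2$&$\tilde D_5^2$\\
$A_5^4D_4$&$[33001]$&6&$A_{2,1}^2A_{5,2}^2B_{2,1}$&$A_1\tilde A_5^2$\\
$D_4^6$&weight $4$&45&$B_{2,1}^4D_{4,2}^2$&$A_1^4\tilde D_4^2$\\
$A_3^8$&weight $4$&14&$A_{1,1}^4A_{3,2}^4$&$\tilde A_3^4$\\
$A_1^{24}$&weight $8$&759&$A_{1,2}^{16}$&$\tilde A_1^{16}$\\\hline
\multicolumn{5}{c}{Cycle shape $1^63^6$}\\\hline
$A_{17}E_7$&$[60]$&2&$A_{5,1}E_{7,3}$&$\tilde E_7$\\
$A_{11}D_7E_6$&$[401]$&2&$A_{3,1}D_{7,3}G_{2,1}$&$A_1\tilde D_7$\\
$E_6^4$&weight $3$&8&$E_{6,3}G_{2,1}^3$&$A_1^3\tilde E_6$\\
$A_8^3$&$[036]$&6&$A_{2,1}^2A_{8,3}$&$\tilde A_8$\\
$A_5^4D_4$&$[20240]$&8&$A_{1,1}^3A_{5,3}D_{4,3}$&$\tilde A_5\tilde D_4$\\
$A_2^{12}$&weight $6$&264&$A_{2,3}^6$&$\tilde A_2^6$\\\hline
\multicolumn{5}{c}{Cycle shape $2^{12}$}\\\hline
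$D_{24}$&$[1]$&1&$B_{12,2}$&$A_1$\\
$D_{12}^2$&$[33]$&1&$B_{6,2}^2$&$A_1^2$\\
$D_8^3$&$[111]$&1&$B_{4,2}^3$&$A_1^3$\\
$D_6^4$&$[1111]$&2&$B_{3,2}^4$&$A_1^4$\\
$D_4^6$&weight $6$&18&$B_{2,2}^6$&$A_1^6$\\
$A_1^{24}$&weight $12$&2576&$A_{1,4}^{12}$&$\tilde A_1^{12}$\\
$A_{17}E_7$&$[91]$&1&$A_{8,2}F_{4,2}$&$A_2$\\
$A_9^2D_6$&$[552]$&1&$A_{4,2}^2C_{4,2}$&$A_3$\\
$A_5^4D_4$&$[33330]$&1&$A_{2,2}^4D_{4,4}$&$\tilde D_4$
\end{tabular}
\end{table}

\subsection{Order at Least 4}

We turn to case (b) of Proposition~\ref{prop:list}. The entries of Table~\ref{table:large} follow from \eqref{eq:data}, Proposition~\ref{prop:weights}~(a) and Lemma~\ref{lem:degree}.

\begin{table}[ht]
\caption{The candidates with $m\geq4$. The column ``Zeros'' counts the zeros of $q$ on $P^\vee/Q^\vee$.}\label{table:large}
\small
\begin{tabular}{llllrrl}
$\nu$&$m^2\det(\Lambda^\nu)$&$V_1$&$\det(Q^\vee)$&$|S|$&Zeros&$\Phi(g)$\\\hline\hline
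$1^42^24^4$&$2^{14}$&$A_{3,1}C_{7,2}$&$2^{16}$&2&2&$A_6$\\
&&$A_{2,1}B_{2,1}E_{6,4}$&$2^{14}3^2$&3&5&$\tilde E_6$\\
&&$A_{1,1}^3A_{7,4}$&$2^{20}$&8&16&$\tilde A_7$\\
&&$A_{1,1}^2C_{3,2}D_{5,4}$&$2^{20}$&8&8&$A_2\tilde D_5$\\
&&$A_{1,2}A_{3,4}^3$&$2^{26}$&64&64&$\tilde A_3^3$\\\hline
$1^45^4$&$5^6$&$A_{1,1}^2D_{6,5}$&$2^45^6$&4&6&$\tilde D_6$\\
&&$A_{4,5}^2$&$5^{10}$&25&25&$\tilde A_4^2$\\\hline
$1^22^23^26^2$&$2^63^6$&$A_{1,1}C_{5,3}G_{2,2}$&$2^83^6$&2&2&$A_1A_4$\\
&&$A_{1,2}A_{5,6}B_{2,3}$&$2^{10}3^8$&12&12&$A_1\tilde A_5$\\\hline
$1^37^3$&$7^5$&$A_{6,7}$&$7^7$&7&7&$\tilde A_6$\\\hline
$1^22^14^18^2$&$2^{15}$&$A_{1,2}D_{5,8}$&$2^{19}$&4&4&$\tilde D_5$\\\hline
$2^36^3$&$2^83^5$&$A_{2,2}F_{4,6}$&$2^83^5$&1&1&$A_2$\\
&&$A_{2,6}D_{4,12}$&$2^{12}3^7$&12&12&$\tilde D_4$\\\hline
$2^210^2$&$2^65^4$&$C_{4,10}$&$2^85^4$&2&2&$A_3$
\end{tabular}
\end{table}

\begin{lem}\label{lem:code}
In each row of Table~\ref{table:large} the group $S$ is unique up to an automorphism of the Dynkin diagram of $V_1$.
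\end{lem}
\begin{proof}
In eleven rows $S$ must be the set of all zeros of $q$. The other three are as follows.

For $A_{2,1}B_{2,1}E_{6,4}$ the non-trivial zeros are $(\pm1,0,\pm1)$. They generate two subgroups of order $3$, which the diagram automorphism of $E_6$ interchanges.

For $A_{1,1}^3A_{7,4}$ the zeros are the four classes $(0,0,0,j)$ with $j$ even and the permutations in the first three entries of $(1,0,0,j)$ with $j$ odd. So $S$ contains a class of the second kind. Up to a permutation, $S$ is then generated by $(1,0,0,1)$.

For $A_{1,1}^2D_{6,5}$ the non-trivial zeros are $(1,1,2)$ and the classes $(1,0,j)$ and $(0,1,j)$ with $j=1,3$. Up to the diagram automorphism of $D_6$, the group $S$ is generated by $(1,0,1)$ and $(0,1,3)$.
\end{proof}

The cycle shape $2^210^2$ is not covered by Lemma~\ref{lem:adm}, and we treat it directly.

\begin{lem}\label{lem:ten}
Let $\nu$ have cycle shape $2^210^2$. If $\gamma\in\O(\Lambda^\nu)$ maps some vector of $T$ into $T$, then $\gamma$ is admissible.
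\end{lem}
\begin{proof}
Let $\iota=\nu^5$ and $\mu=\nu^2$. We identify $\Lambda^\iota$ with $\sqrt2E$ so that the centraliser of $\iota$ acts as $2^{11}{:}M_{12}$ and $\mu$ acts as an element of $M_{12}$. As before, $\mu$ fixes $e_1,e_2$ and has two $5$-cycles with sums $f_1,f_2$. Then $\Lambda^\nu=\sqrt2E^\mu$.

The roots of $E^\mu$ are $\pm e_1\pm e_2$, and the shortest vectors orthogonal to them are $\pm f_1\pm f_2$. So an isometry of $E^\mu$ is a signed permutation of $\{e_1,e_2\}$ and of $\{f_1,f_2\}$. It has an even number of signs because it preserves the half-integral vectors. Hence $|\O(\Lambda^\nu)|\leq32$.

Let $C$ be the image in $\O(\Lambda^\nu)$ of the centraliser of $\nu$. An element of $2^{11}{:}M_{12}$ commuting with $\mu$ lifts to this centraliser, since the kernel $\langle\iota\rangle$ has order prime to $5$. So $C$ contains the eight even sign changes. The centraliser of $\mu$ in $M_{12}$ has order $10$ \cite{ATLAS}. Its involution interchanges the two $5$-cycles, as it would otherwise fix ten points. Thus $|C|\geq16$.

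Clearly $C$ preserves $T$. We claim that the transposition $r$ of $e_1$ and $e_2$ satisfies $rT\cap T=\emptyset$. As $T\neq\emptyset$ by assumption, this implies $\O(\Lambda^\nu)=C\cup rC$ and then $\gamma\in C$.

Let $b=\pi(x)\in T$ with $x$ as in the definition of $T$. Write $b=t/\sqrt2$ with $t=t_1e_1+t_2e_2+t_3f_1+t_4f_2\in E$. Since $|b|^2+1$ is even, $|t|^2\equiv2\pmod4$. So the $t_j$ are integers and exactly two of them are odd. If $t_1\equiv t_2\pmod 2$, then by \eqref{eq:root} we could change $x$ by a vector of $\Lambda^\iota$ into a vector of norm $2$, which is impossible. Hence $|b-rb|^2=(t_1-t_2)^2$ is odd.

On the other hand, in the coordinates on $\Lambda_\iota$ from Lemma~\ref{lem:two}, $x-b$ is one of the four vectors $(\pm e_1\pm e_2)/\sqrt2$. Their differences have even norm, and $\Lambda$ is even. So the difference of any two vectors in $T$ has even norm, and $rb\notin T$.
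\end{proof}

\begin{prop}\label{prop:large}
Each row of Table~\ref{table:large} is realised by at most one conjugacy class of \gdh{}s.
\end{prop}
\begin{proof}
Let $g=\hat\nu\sigma_h$ and $g'=\hat\nu\sigma_{h'}$ belong to the same row. By Lemma~\ref{lem:code} there is an isometry $\gamma$ as in Proposition~\ref{prop:weights}~(b). So $\gamma\in\O(\Lambda^\nu)$, and we may assume that $h'=\gamma h$. By Lemma~\ref{lem:conj} it suffices to show that $\gamma$ can be chosen admissible. For $m\neq5,10$ this holds by Lemma~\ref{lem:adm}.

Let $m=5$. For $A_{4,5}^2$ let $\theta$ be the diagram automorphism of one factor. For $A_{1,1}^2D_{6,5}$ let $\theta$ interchange the two factors $A_1$ and also the two spinor nodes of $D_6$. In both cases $\theta$ is an involution that preserves $S$ and has a $2$-dimensional $(-1)$-eigenspace. By Proposition~\ref{prop:weights}~(b) it lies in $\O(\Lambda^\nu)$ and fixes $h+M$. By Lemma~\ref{lem:adm} one of $\gamma$ and $\gamma\theta$ is admissible.

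Let $m=10$. A long node $\alpha$ of $C_{4,10}$ has degree $2$. Lemma~\ref{lem:two}, applied to $g$ and to $g'$, shows that $5(\alpha+2h)$ and its image under $\gamma$ both lie in $T$. So $\gamma$ is admissible by Lemma~\ref{lem:ten}.
\end{proof}

\subsection{Classification Results}

We combine the two cases.

\begin{thm}[Classification of Generalised Deep Holes]\label{thm:main}
The \gdh{}s $g\in\Aut(V_\Lambda)$ with $\rk((V_\Lambda^g)_1)>0$ form exactly $70$ conjugacy classes. Two of them are conjugate if and only if they have the same generalised hole diagram.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:list}, Lemma~\ref{lem:spurious} and Propositions~\ref{prop:small} and~\ref{prop:large} there is, besides the identity, at most one class for each of the $23$ Niemeier lattices with roots, the $32$ rows of Table~\ref{table:small} and the $14$ rows of Table~\ref{table:large}. This gives at most $1+23+32+14=70$ classes. By Theorem~\ref{thm:input}~(c) there are at least $70$, so each possibility occurs exactly once.

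The generalised hole diagram is invariant under conjugation. For cycle shape $1^{24}$ the diagrams are the empty one and the $23$ distinct affine diagrams of the Niemeier lattices. For each of the other cycle shapes the tables show that the diagrams $\Phi(g)$ are distinct.
\end{proof}

In particular, the cycle shapes that occur are the eleven in \eqref{eq:shapes}. Since the $70$ classes have pairwise non-isomorphic Lie algebras $V_1$, Theorem~\ref{thm:input}~(a) also yields the following.

\begin{cor}[Classification of Vertex Operator Algebras]
The \strathol{} \voa{}s $V$ of central charge $24$ with $V_1\neq\{0\}$ fall into $70$ isomorphism classes, which are distinguished by the Lie algebra $V_1$.
\end{cor}

\FloatBarrier

\end{document}
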